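\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Sg}{\Sigma}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\bigot}{\mathop{\overline{\bigotimes}}\nolimits}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Infinite product rigidity]{Infinite product rigidity for group II$_1$ factors:\\ a short proof and a correction}
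\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\G_n)_{n\geq1}$ be icc, biexact groups with property (T). We show that $L(\La)\cong L(\oplus_n\G_n)$ if and only if $\La$ is a countable icc group with pairwise commuting direct factors $\La_n$ such that $L(\La_n)$ is stably isomorphic to $L(\G_n)$ and $\La/\oplus_n\La_n$ is amenable. This recovers the infinite product rigidity theorem of Chifan and Udrea, except for its assertion that $\oplus_n\La_n$ is itself a direct factor of $\La$. We show that this assertion is false for every choice of the $\G_n$. The proof of rigidity is short: a partial flip of $L(\La)\ot L(\La)$ is shown to come from an automorphism of $\La\times\La$, and the direct factors are read off from that automorphism.
\end{abstract}

\maketitle

\section{Introduction}

Murray and von Neumann attached to every countable group $\G$ a tracial von Neumann algebra $L(\G)$. It is a II$_1$ factor exactly when $\G$ is icc, meaning that $\G\neq1$ and its nontrivial conjugacy classes are infinite \cite{MvN43}. A direct product decomposition of $\G$ gives a tensor decomposition of $L(\G)$. There is no converse in general, since by Connes' theorem every amenable icc group gives the hyperfinite factor $\R$ \cite{Co76}.

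For negatively curved groups much more can be said. Building on \cite{Oz03}, Ozawa and Popa classified the tensor decompositions of $L(\G_1\times\dots\times\G_n)$ for icc hyperbolic groups $\G_i$ \cite{OP03}. Chifan, de Santiago and Sinclair then proved that every group with this von Neumann algebra is an $n$-fold direct product \cite{CdSS16}.

\subsection{Statements of main results}
Chifan and Udrea took up the case of an infinite direct sum $\G=\oplus_n\G_n$ of icc, biexact, weakly amenable groups with property (T). According to \cite[Theorem A]{CU18}, if $L(\G)=L(\La)$ then
\begin{equation}\label{split}
\La=(\oplus_n\La_n)\oplus A,
\end{equation}
where $A$ is amenable, the $\La_n$ are icc, weakly amenable and have property (T), and the two tensor decompositions agree at every finite stage up to amplification and unitary conjugacy. Ding and Drimbe later dispensed with weak amenability \cite[Theorem 6.2]{DD25}.

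The aim of this paper is to give a simpler proof. \emph{The theorem cannot be proved exactly as printed, because the equality \eqref{split} is false in general}; see Corollary \ref{C}. The amenable part of $\La$ is a quotient and need not be a direct summand. With this correction we obtain all the conclusions, without assuming weak amenability.

\begin{main}\label{A}
Let $(\G_n)_{n\geq1}$ be icc, biexact groups with property (T), and let $\La$ be any group with $L(\oplus_n\G_n)=L(\La)$. There are numbers $t_n>0$ and icc property (T) subgroups $\La_n\leqslant\La$, with $\La_n$ weakly amenable whenever $\G_n$ is, such that the following hold.
\begin{enumerate}
\item For every $k$ there are a decomposition $\La=\La_1\times\dots\times\La_k\times\Theta_k$ and a unitary $u\in L(\La)$ with
\[
uL(\G_n)^{t_n}u^*=L(\La_n)\ \ (n\leq k),\qquad
uL(\oplus_{n>k}\G_n)^{1/(t_1\cdots t_k)}u^*=L(\Theta_k).
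\]
\item The groups $\La/\oplus_n\La_n$ and $A=\bigcap_k\Theta_k$ are amenable.
\item Equality \eqref{split} holds if and only if every element of $\La$ commutes with all but finitely many $\La_n$. In that case $A$ is icc or trivial, and $\Theta_k=(\oplus_{n>k}\La_n)\oplus A$.
\end{enumerate}
\end{main}

The proof in \cite{CU18} starts from the Popa--Vaes classification of normalizers \cite{PV12}. It then finds commuting subgroups of $\La$ by Ioana's ultrapower technique \cite{Io11,DHI16}. Finally it turns them into direct factors through a long analysis of finite index inclusions, virtual centralizers and commensurable corners, based on \cite{CdSS16,CdSS17}. In \cite{DD25} the first step is replaced by relative biexactness for infinite direct sums, and the subgroups again come from the ultrapower technique.

We use none of these steps. Let $\sigma$ be the automorphism of $L(\La)\ot L(\La)$ that exchanges the two copies of $L(\G_1)$. A minimality argument shows that the comultiplication of $L(\La)$ is a tensor product of two embeddings. It follows that $\sigma$ satisfies the height criterion of Ioana, Popa and Vaes \cite{IPV10}, so it comes from an automorphism of $\La\times\La$. Any such automorphism splits $\La$ as a direct product, because centralizers in a direct product split. Besides standard facts, the proof uses Connes' theorem and three general results, stated below as Theorems \ref{OP}, \ref{BO} and \ref{IPV}. It uses no earlier product rigidity theorem.

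The next result shows that the description of $\La$ in Theorem \ref{A} cannot be strengthened.

\begin{main}\label{B}
Let $\La$ be a countable icc group and let $(\La_n)_{n\geq1}$ be nontrivial, pairwise commuting direct factors of $\La$. If $\La/\oplus_n\La_n$ is amenable, then $L(\La)\cong\bigot_nL(\La_n)^{s_n}$ for all choices of $s_n>0$.
\end{main}

\begin{mcor}\label{C}
Let $(\G_n)_{n\geq1}$ be any icc property (T) groups and put $\G=\oplus_n\G_n$. Choose $g=(g_n)\in\prod_n\G_n$ with $g_n\neq e$ for all $n$, and let $\La=\langle\G,g\rangle\leqslant\prod_n\G_n$. Then $L(\La)\cong L(\G)$, but $\La$ is not a direct sum of an amenable group and a family of property (T) groups.
\end{mcor}

When the $g_n$ are involutions, the isomorphism can be checked by hand. The canonical unitary of $g_n$ is a symmetry of trace zero, so it lies in a unital copy of $M_2(\C)$ in $L(\G_n)$. These copies generate a copy of $\R$ with $L(\G)=\R\ot M_0$. The element $g$ normalizes $\R$ and commutes with $M_0$. As $\La$ is icc, $\R\rtimes\mathbb Z/2\mathbb Z$ is a hyperfinite II$_1$ factor, and
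\[
L(\La)=(\R\rtimes\mathbb Z/2\mathbb Z)\ot M_0\cong\R\ot M_0=L(\G).
\]

By Corollary \ref{C}, the same correction is needed in \cite[Theorem 6.2]{DD25} and \cite[Theorem 2.5]{ACOS25}. In particular, an infinite direct sum of icc property (T) groups is never McDuff superrigid in the sense defined in \cite{ACOS25}.

Chifan and Udrea apply their theorem to the base of a wreath product \cite[Theorem C]{CU18}. In that setting there is an additional symmetry, and it forces \eqref{split}.

\begin{mcor}\label{D}
Let $H$ be an icc, biexact group with property (T), let $G$ be a countably infinite group, and suppose $L(\oplus_GH)=L(\La)$. Assume that the Bernoulli action of $G$ on $L(\oplus_GH)$ is induced by an action $\beta$ of $G$ by automorphisms of $\La$. Then the subgroups $(\La_g)_{g\in G}$ and $A$ of Theorem \ref{A} satisfy $\La_g=\beta_g(\La_e)$ and $\La=(\oplus_{g\in G}\La_g)\oplus A$.
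\end{mcor}

\section{Preliminaries}

\subsection{Notations}
Inclusions of von Neumann algebras are unital. All algebras are tracial and, apart from the ultraproducts in Section \ref{converse}, have separable predual. We write $\U(N)$ for the unitary group of $N$, and $E_Y$ for the trace preserving conditional expectation onto $Y$. If $N=\bigot_{j\in J}N_j$ and $F\subseteq J$, then $N_F=\bigot_{j\in F}N_j$, with $N_\emptyset=\C$. The canonical unitaries of $L(G)$ are denoted $v_g$, and its comultiplication is the embedding $\Delta_G:L(G)\to L(G)\ot L(G)$ with $\Delta_G(v_g)=v_g\otimes v_g$.

We use the following elementary fact repeatedly.
\begin{enumerate}
\item[(G)] If $Z$ is the centralizer of a subset of $G_1\times G_2$, then $Z=(Z\cap G_1)\times(Z\cap G_2)$.
\end{enumerate}
A direct factor of an icc group is icc or trivial. It is the centralizer of its complement, so (G) applies to it.

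\subsection{Popa's intertwining techniques}
For $X,Y\subseteq N$, the notation $X\prec_NY$ means that a corner of $X$ embeds into $Y$ inside $N$. By \cite[Theorem 2.1 and Corollary 2.3]{Po03}, it fails exactly when there are $x_n\in\U(X)$ with $\|E_Y(ax_nb)\|_2\to0$ for all $a,b\in N$. The relation persists when $N$ is enlarged. It is unaffected by unitary conjugacy, and by replacing a subalgebra $M_d(\C)\otimes Y$ with $Y$. We need three more standard facts.
\begin{enumerate}
\item[(I1)] If $N=Y\ot Z$ and $X$ contains a diffuse subalgebra of $Z$, then $X\nprec_NY$.
\item[(I2)] If $X,Y,Z\subseteq N$ and $X\otimes1\prec_{N\ot N}Y\ot Z$, then $X\prec_NY$.
\item[(I3)] If $X\subseteq N$ is a II$_1$ factor with property (T) and the subalgebras $Y_n$ increase to $N$, then $X\prec_NY_n$ for some $n$.
\end{enumerate}
For the first two, test the criterion on elementary tensors $a,b$. The third holds because $E_{Y_n}\to\mathrm{id}$ in $\|\cdot\|_2$ uniformly on the unit ball of $X$ \cite{CJ85,Po01}.

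Property (T) and weak amenability of an icc group $G$ depend only on the stable isomorphism class of $L(G)$; see \cite{CJ85}, \cite[Section 4]{Po01} and \cite[Section 12.3]{BO08}.

\subsection{Tensor factors and flips}
A \emph{tensor factor} of a II$_1$ factor $N$ is a subfactor $B$ with $N=B\ot B^c$, where $B^c=B'\cap N$. If $B$ and $B^c$ are of type II$_1$ and $t>0$, there is a decomposition $N=B^t\ot(B^c)^{1/t}$, unique up to unitary conjugacy \cite{OP03}. We write $B_1\sim B_2$ if $B_2$ is unitarily conjugate to $B_1^t$ for some $t$. Concretely, after a unitary conjugacy there are nonzero projections $p_i\in B_i$ and $q_i\in B_i^c$ with
\begin{equation}\label{corner}
p_1q_1=p_2q_2=:r\qquad\text{and}\qquad rB_1r=rB_2r.
\end{equation}
In this case $B_1^c\sim B_2^c$, and $X\prec_NB_1$ if and only if $X\prec_NB_2$, since both mean that a corner of $X$ embeds into $rB_1r$. Moving a matrix subfactor from $B$ to $B^c$ does not change the class of $B$.

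Suppose $N=\bigot_{j\in J}N_j$ with each $N_j$ of type II$_1$, and $B\sim N_F$ with $\emptyset\neq F\neq J$. Amplify one $N_j$ with $j\in F$ by a suitable $t$, amplify one with $j\notin F$ by $1/t$, and conjugate by a unitary. This gives a new decomposition in which $N_F=B$, and every subproduct stays in its class. We call this \emph{rescaling} the decomposition.

\begin{theorem}[{\cite[Proposition 12]{OP03}}]\label{OP}
Let $N=B\ot B^c$ with $B$ and $B^c$ II$_1$ factors. Let $X\subseteq N$ be a II$_1$ subfactor such that $X'\cap N$ is a factor. If $X\prec_NB$, then $X\subseteq B_0$ for some $B_0\sim B$.
\end{theorem}

Biexactness enters only through the next result, which concerns finite products and goes back to \cite{Oz03,OP03}.

\begin{theorem}[{\cite[Theorem 15.1.5 and Lemma 15.3.3]{BO08}}]\label{BO}
Let $N=\bigot_{j\in E}N_j$, where $E$ is finite and each $N_j$ is an amplification of the factor of an icc biexact group. If $X\subseteq N$ is a II$_1$ subfactor and $X'\cap N$ is not amenable, then $X\prec_NN_{E\setminus\{j\}}$ for some $j\in E$.
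\end{theorem}

The reference treats group factors. For $N=L(G)^t$, apply it to $X^{1/t}\subseteq L(G)$.

Following Isono and Marrakchi \cite{IM19}, to each tensor factor $B$ of $N$ we associate the \emph{flip} $\sigma_B$. It is the involutive automorphism of $N\ot N$ given by
\[
\sigma_B(bc\otimes b'c')=b'c\otimes bc'\qquad(b,b'\in B,\ c,c'\in B^c).
\]
The following observation is from \cite[Section 3]{IM19}.

\begin{lem}\label{flip}
If $B_1\sim B_2$, then $\sigma_{B_1}=\Ad(U)\circ\sigma_{B_2}$ for some $U\in\U(N\ot N)$.
\end{lem}

\begin{proof}
Conjugating $B_2$ by $u$ conjugates its flip by $\Ad(u\otimes u)$, so we may assume \eqref{corner}. Both flips fix $r\otimes r$, and on $rNr\ot rNr$ both restrict to the flip of $rB_1r$. Choose finitely many partial isometries $z_i\in N\ot N$ with $z_i^*z_i\leq r\otimes r$ and $\sum_iz_iz_i^*=1$. Then $U=\sum_i\sigma_{B_1}(z_i)\sigma_{B_2}(z_i^*)$ works.
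\end{proof}

\subsection{Height of elements in group von Neumann algebras}
For $x\in L(G)$ put $\hat x(g)=\tau(xv_g^*)$. The \emph{height} of $x$ is $h_G(x)=\max_g|\hat x(g)|$.

\begin{theorem}[{\cite[Theorem 3.1]{IPV10}}]\label{IPV}
Let $G$ be icc and let $\theta$ be an automorphism of $L(G)$ with $\inf_gh_G(\theta(v_g))>0$. Then there are $w\in\U(L(G))$ and an automorphism $\alpha$ of $G$ such that $w\theta(v_g)w^*\in\mathbb Tv_{\alpha(g)}$ for all $g\in G$.
\end{theorem}

We verify the hypothesis by a Cauchy--Schwarz estimate, of a kind also used in \cite[Section 2.4]{CU18}.

\begin{lem}\label{height}
For each $U\in\U(L(G)\ot L(G))$ there is $\delta>0$ with the following property. If $x,a,b\in\U(L(G))$ and $\Delta_G(x)=U(a\otimes b)U^*$, then $h_G(x)\geq\delta$.
\end{lem}

\begin{proof}
For all $c,d\in L(G)$ we have
\[
|\langle\Delta_G(x),c\otimes d\rangle|\leq\sum_g|\hat x(g)\hat c(g)\hat d(g)|\leq h_G(x)\|c\|_2\|d\|_2.
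\]
By Kaplansky's theorem there is a finite sum $V=\sum_ic_i\otimes d_i$ with $\|V\|\leq1$ and $\|U-V\|_2\leq1/4$. Then $\|\Delta_G(x)-V(a\otimes b)V^*\|_2\leq1/2$, and so
\[
\tfrac12\leq|\langle\Delta_G(x),V(a\otimes b)V^*\rangle|\leq h_G(x)\Big(\sum_i\|c_i\|\,\|d_i\|\Big)^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{A}}

The proof rests on two propositions. The first identifies the relative commutant of a property (T) subfactor. Its argument is a variant of the induction in \cite[Section 4]{OP03}.

\begin{prop}\label{commutant}
Let $N=\bigot_{j\in J}N_j$, where $J$ is countably infinite and each $N_j$ is an amplification of the factor of an icc biexact group. Let $X\subseteq N$ be a II$_1$ subfactor with property (T) such that $X'\cap N$ is a factor. Then there are a nonempty finite set $F\subseteq J$ and a tensor factor $B\sim N_F$ with $X\subseteq B$ and $X'\cap N=B^c$.
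\end{prop}

\begin{proof}
By (I3), $X\prec_NN_F$ for some finite $F$. Take $F$ minimal; it is nonempty because $X$ is diffuse. By Theorem \ref{OP} we can rescale so that $X\subseteq N_F$. Then
\[
X'\cap N=C\ot N_{J\setminus F},\qquad\text{where }C=X'\cap N_F,
\]
so $C$ is a factor. If $C$ is a matrix algebra, then $B=C'\cap N_F$ is as required.

Suppose instead that $C$ is of type II$_1$. The algebra $C'\cap N_F$ contains $X$, so its center lies in $C\cap C'=\C$. Take a minimal $E\subseteq F$ with $C\prec_{N_F}N_E$; again $E\neq\emptyset$. We may assume $C\subseteq N_E$: this is automatic if $E=F$, and otherwise we use Theorem \ref{OP} to rescale inside $N_F$. Thus
\[
X\subseteq C'\cap N_F=D\ot N_{F\setminus E},\qquad\text{where }D=C'\cap N_E.
\]
The factor $D$ is amenable, by Theorem \ref{BO} and the minimality of $E$. By \cite{Co76} it is generated by an increasing sequence of matrix algebras $D_n$. Now (I3) gives $X\prec_ND_n\otimes N_{F\setminus E}$ for some $n$. Hence $X\prec_NN_{F\setminus E}$, contradicting the minimality of $F$.
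\end{proof}

The second proposition is the main new step. It requires neither biexactness nor property (T).

\begin{prop}\label{criterion}
Let $M=L(\La)=P\ot Q$, where $P$ and $Q$ are II$_1$ factors. Suppose there are tensor factors $P_1,P_2$ of $M$ and a tensor factor $B\sim P_1\ot P_2$ of $M\ot M$ such that
\[
\Delta_\La(P)\subseteq B\qquad\text{and}\qquad\Delta_\La(Q)\subseteq B^c.
\]
Then $\La=\Psi\times\Theta$ for some subgroups $\Psi,\Theta$ with $L(\Psi)\sim P$.
\end{prop}

\begin{proof}
Put $G=\La\times\La$, so that $\sigma_P$ is an automorphism of $L(G)=M\ot M$. By the hypothesis and Lemma \ref{flip}, there is a unitary $U_0\in M\ot M\ot M\ot M$ with
\[
(\Delta_\La\otimes\Delta_\La)\circ\sigma_P=\sigma_B\circ(\Delta_\La\otimes\Delta_\La)=\Ad(U_0)\circ\sigma_{P_1\ot P_2}\circ(\Delta_\La\otimes\Delta_\La).
\]
Exchange the two middle copies of $M$. This turns $\Delta_\La\otimes\Delta_\La$ into $\Delta_G$, the flip $\sigma_{P_1\ot P_2}$ into $\sigma_{P_1}\otimes\sigma_{P_2}$, and $U_0$ into a unitary $U$. Therefore
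\[
\Delta_G(\sigma_P(v_s))=U\big(\sigma_{P_1}(v_s)\otimes\sigma_{P_2}(v_s)\big)U^*\qquad(s\in G).
\]
By Lemma \ref{height} and Theorem \ref{IPV}, there are $w\in\U(M\ot M)$ and an automorphism $\alpha$ of $G$ with
\begin{equation}\label{alpha}
w\sigma_P(v_s)w^*\in\mathbb Tv_{\alpha(s)}\qquad(s\in G).
\end{equation}

The subgroup $\alpha(\La\times1)$ is the centralizer of $\alpha(1\times\La)$. So (G) gives $\La=\Psi\times\Theta$, where
\[
\Psi=\{g\in\La:\alpha(g,e)\in1\times\La\},\qquad\Theta=\{g\in\La:\alpha(g,e)\in\La\times1\}.
\]

It remains to compare $L(\Psi)$ with $P$. By \eqref{alpha}, $w\sigma_P(L(\Psi)\otimes1)w^*\subseteq1\otimes M$. Applying $\sigma_P$, we see that $L(\Psi)\otimes1$ is unitarily conjugate into $\sigma_P(1\otimes M)=(P\otimes1)\vee(1\otimes Q)$. Likewise $L(\Theta)\otimes1$ is unitarily conjugate into $\sigma_P(M\otimes1)=(Q\otimes1)\vee(1\otimes P)$. By (I2),
\[
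L(\Psi)\prec_MP\qquad\text{and}\qquad L(\Theta)\prec_MQ.
\]
Since $M\nprec_MQ$ by (I1), we have $\Psi\neq1$. Thus $L(\Psi)$ is a II$_1$ factor whose relative commutant is the factor $L(\Theta)$. Theorem \ref{OP} gives $P_0\sim P$ with $L(\Psi)\subseteq P_0$. Then $L(\Theta)=C\ot P_0^c$, where $C=L(\Psi)'\cap P_0$ is a factor. As $L(\Theta)\prec_MP_0^c$, (I1) shows that $C$ is a matrix algebra. Hence $L(\Psi)=L(\Theta)'\cap M=C'\cap P_0\sim P$.
\end{proof}

\begin{theorem}\label{onestep}
Let $M=\bigot_{n\geq1}M_n=L(\La)$, where each $M_n$ is an amplification of the factor of an icc biexact group and $M_1$ has property (T). Then $\La=\Psi\times\Theta$ with $L(\Psi)\sim M_1$.
\end{theorem}

\begin{proof}
The group $\La$ is countable and icc because $M$ is a II$_1$ factor with separable predual. Put $P=M_1$, $Q=P^c$, $N=M\ot M$ and $\Delta=\Delta_\La$. Diagonal conjugation by $\La$ has infinite orbits on the nontrivial elements of $\La\times\La$, so $\Delta(M)'\cap N=\C$. The algebra $\Delta(P)'\cap N$ contains $\Delta(Q)$. Its center therefore commutes with $\Delta(M)$ and is trivial.

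Apply Proposition \ref{commutant} to $X=\Delta(P)$, with $J$ the disjoint union of two copies of the index set. The subproduct $N_F$ has the form $M_S\ot M_T$. We obtain $B\sim M_S\ot M_T$ with $\Delta(P)\subseteq B$ and $\Delta(Q)\subseteq B^c$. Now apply Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(1) We argue by induction, starting from $\Theta_0=\La$. If the statement holds for $k$, then $\Ad(u)$ identifies $L(\Theta_k)$ with
\[
L(\G_{k+1})\ot L(\G_{k+2})^{1/(t_1\cdots t_k)}\ot L(\G_{k+3})\ot\cdots.
\]
Theorem \ref{onestep} gives $\Theta_k=\La_{k+1}\times\Theta_{k+1}$, a number $t_{k+1}$, and a unitary $u'\in L(\Theta_k)$ carrying $uL(\G_{k+1})^{t_{k+1}}u^*$ onto $L(\La_{k+1})$. It also matches their relative commutants in $L(\Theta_k)$. Since $u'$ commutes with $L(\La_n)$ for $n\leq k$, the unitary $u'u$ works for $k+1$. As $L(\La_n)\cong L(\G_n)^{t_n}$, the group $\La_n$ is icc, has property (T), and is weakly amenable if $\G_n$ is.

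(2) We use the usual limit argument for relative amenability (compare \cite[Section 2]{DHI16}). Put $\Sg=\oplus_n\La_n$, a normal subgroup of $\La$, and $Y_k=L(\G_1\times\dots\times\G_k)$. By (1), $Y_k\sim L(\La_1\times\dots\times\La_k)$. Every amplification of the latter tensor factor can be realized inside $L(\La_1\times\dots\times\La_k)\ot L(\La_{k+1})$. So there is $w_k\in\U(L(\La))$ with $w_k^*Y_kw_k\subseteq L(\Sg)$.

Let $f\in\ell^\infty(\La/\Sg)$ act on $\ell^2\La$ by multiplication. It commutes with the right action of $L(\Sg)$. Viewing $w_k$ as a unit vector in $\ell^2\La$, put $\varphi_k(f)=\langle fw_k,w_k\rangle$. For $x\in\U(Y_k)$ we have $xw_k\in w_k\,\U(L(\Sg))$, so $\langle fxw_k,xw_k\rangle=\varphi_k(f)$. Hence, for every $g\in\La$,
\[
|\varphi_k(v_g^*fv_g)-\varphi_k(f)|\leq2\|f\|_\infty\inf_{x\in\U(Y_k)}\|v_g-x\|_2.
\]
The right side tends to $0$ because the $Y_k$ increase to $L(\La)$. Any weak$^*$ cluster point of $(\varphi_k)$ is thus an invariant mean on $\La/\Sg$. Since $A\cap\Sg=1$, the group $A$ embeds into $\La/\Sg$ and is amenable too.

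(3) An element of $\La$ commutes with $\La_n$ exactly when its component in $\La_n$ is trivial. It lies in $\Sg\times A$ exactly when all but finitely many of these components are trivial. This proves the equivalence. If $\La=\Sg\times A$, the direct factor $A$ is icc or trivial, and the centralizer $\Theta_k$ of $\La_1\times\dots\times\La_k$ equals $(\oplus_{n>k}\La_n)\oplus A$.
\end{proof}

\begin{remark}
At the end of \cite[Section 3]{CU18}, equality \eqref{split} is inferred from the decompositions $\Theta_{n-1}=\La_n\times\Theta_n$. These give only a homomorphism $\La\to\prod_n\La_n$ with kernel $A$, whose image may be larger than $\oplus_n\La_n$. This is what happens in Corollary \ref{C}. The proof of the $C^*$-algebraic statement \cite[Corollary B]{CU18} also uses \eqref{split}; we make no claim about that statement.
\end{remark}

\section{Proof of Theorem \ref{B} and of the corollaries}\label{converse}

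Theorem \ref{B} follows from an approximation argument modelled on the proof of the uniqueness of $\R$ \cite{MvN43}.

\begin{notation}
Let $\La$ and $\La_n$ be as in Theorem \ref{B}, and put $\Sg=\oplus_n\La_n$. By (G) and induction, $\La=\La_1\times\dots\times\La_k\times\Theta_k$, where $\Theta_0=\La$ and $\Theta_k=\La_{k+1}\times\Theta_{k+1}$. Let $\pi_k:\La\to\Theta_k$ be the projection and put $P_k=L(\La_1\times\dots\times\La_k)$. We write $X\subseteq_\varepsilon Y$ if every element of $X$ has $\|\cdot\|_2$-distance less than $\varepsilon$ from $Y$.
\end{notation}

\begin{proof}[Proof of Theorem \ref{B}]
We first show that $L(\La)\cong L(\Sg)$.

\begin{claim}\label{absorb}
For every $k\geq0$, $\varepsilon>0$ and finite $X\subseteq L(\La)$, there are $l>k$ and $u\in\U(L(\Theta_k))$ with $X\subseteq_\varepsilon uP_lu^*$.
\end{claim}

\noindent\emph{Proof of Claim \ref{absorb}.}
By linearity and density we may take $X=\{v_g:g\in S\}$ with $S\subseteq\La$ finite. Fix a free ultrafilter $\omega$ and consider the II$_1$ factors
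\[
\mathcal P=\prod\nolimits_\omega L(\La_{m+1})\subseteq\mathcal N=\prod\nolimits_\omega L(\Theta_m).
\]
The homomorphism $\rho:\La\to\U(\mathcal N)$ given by $\rho(g)=(v_{\pi_m(g)})_m$ is trivial on $\Sg$. Its image is therefore a countable amenable group, and $\rho(\La)''$ is hyperfinite \cite{Co76}. The unit ball of a finite dimensional subalgebra of a II$_1$ factor lies arbitrarily close, in $\|\cdot\|_2$, to a matrix subfactor. So $\rho(S)\subseteq_\varepsilon D$ for some matrix subfactor $D\subseteq\mathcal N$.

Matrix subfactors of the same size are unitarily conjugate, so $D\subseteq z\mathcal Pz^*$ for a unitary $z=(z_m)_m$ with $z_m\in\U(L(\Theta_m))$. Hence for some $m\geq k$,
\[
\{v_{\pi_m(g)}:g\in S\}\subseteq_\varepsilon z_mL(\La_{m+1})z_m^*.
\]
Now $v_g\in\U(P_m)v_{\pi_m(g)}$, and $z_m$ commutes with $P_m$. Thus $X\subseteq_\varepsilon z_mP_{m+1}z_m^*$. \hfill$\blacksquare$

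\medskip
Let $(x_i)$ be a $\|\cdot\|_2$-dense sequence in $L(\La)$, and put $k_0=0$ and $w_0=1$. Apply the claim inductively to $k_{i-1}$ and the elements $w_{i-1}^*x_jw_{i-1}$, $j\leq i$. This gives $k_i>k_{i-1}$ and $w_i\in w_{i-1}\U(L(\Theta_{k_{i-1}}))$ with
\[
\{x_1,\dots,x_i\}\subseteq_{1/i}w_iP_{k_i}w_i^*.
\]
The maps $\Ad(w_i)$ and $\Ad(w_{i-1})$ agree on $P_{k_{i-1}}$. Together they define a trace preserving $*$-homomorphism $\bigcup_kP_k\to L(\La)$ with $\|\cdot\|_2$-dense range. It extends to an isomorphism $L(\Sg)\cong L(\La)$.

Finally, let $X_n$ be any II$_1$ factors. Since $X_n\cong X_n^{1/2}\otimes M_2(\C)$, their tensor product absorbs $\R\cong\bigot_n\R$. Hence $\bigot_nX_n\cong\bigot_n(X_n\ot\R)$. As $X_n^{s}\ot\R\cong X_n\ot\R^{s}\cong X_n\ot\R$, amplifying the $X_n$ does not change the isomorphism class of their tensor product. Take $X_n=L(\La_n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
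Every nontrivial element of $\prod_n\G_n$ has infinitely many conjugates under $\G$. So $\La$ is icc and the centralizer of $\G$ in $\La$ is trivial. Each $\G_n$ is a direct factor of $\La$, and $\La/\G$ is cyclic. Theorem \ref{B} gives $L(\La)\cong L(\G)$.

Suppose $\La=K\times A$, where $A$ is amenable and $K$ is a direct sum of property (T) groups. By (G), $\G_n=(\G_n\cap K)\times(\G_n\cap A)$. The second factor is amenable and has property (T), so it is finite, and hence trivial because $\G_n$ is icc. Thus $\G\leqslant K$. Then $A$ centralizes $\G$, so $A=1$.

It follows that $g$ lies in a finite product $K_0$ of summands of $K$. This is a finitely generated normal subgroup of $\La$, so $K_0\leqslant\langle\G_1,\dots,\G_m,g\rangle$ for some $m$. Its image in $\G_{m+1}$ is then $\langle g_{m+1}\rangle$. But an icc group has no nontrivial cyclic normal subgroup, a contradiction.
\end{proof}

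\begin{proof}[Proof of Corollary \ref{D}]
First, two direct factors $\Psi,\Psi'$ of $\La$ with $L(\Psi)\sim L(\Psi')$ are equal. Indeed, (G) gives $\Psi=(\Psi\cap\Psi')\times(\Psi\cap C_\La(\Psi'))$. Since $L(\Psi)\prec_{L(\La)}L(\Psi')$, the second factor is finite by (I1), hence trivial. So $\Psi\leqslant\Psi'$, and equality follows by symmetry. Both $L(\beta_g(\La_e))$ and $L(\La_g)$ are equivalent to the copy of $L(H)$ in position $g$. Therefore $\La_g=\beta_g(\La_e)$.

The Bernoulli action satisfies $\|[x,\beta_g(y)]\|_2\to0$ as $g\to\infty$, for all $x,y\in L(\La)$. For $x=v_\lambda$ and $y=v_s$ this norm is $0$ or $\sqrt2$, so $\lambda$ commutes with $\beta_g(s)$ for all but finitely many $g$. Let $s$ run over a finite generating set of the property (T) group $\La_e$. We see that every $\lambda\in\La$ commutes with all but finitely many $\La_g$, and Theorem \ref{A}(3) applies.
\end{proof}

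\begin{thebibliography}{ACOS25}

\bibitem[ACOS25]{ACOS25} J. F. Ariza Mej\'ia, I. Chifan, D. Osin, and B. Sun, \textit{McDuff superrigidity for group II$_1$ factors}, arXiv:2511.23123.

\bibitem[BO08]{BO08} N. P. Brown and N. Ozawa, \textit{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. {\bf 88}, Amer. Math. Soc., 2008.

\bibitem[CdSS16]{CdSS16} I. Chifan, R. de Santiago, and T. Sinclair, \textit{$W^*$-rigidity for the von Neumann algebras of products of hyperbolic groups}, Geom. Funct. Anal. {\bf 26} (2016), 136--159.

\bibitem[CdSS17]{CdSS17} I. Chifan, R. de Santiago, and W. Sucpikarnon, \textit{Tensor product decompositions of II$_1$ factors arising from extensions of amalgamated free product groups}, arXiv:1710.05019.

\bibitem[CU18]{CU18} I. Chifan and B. Udrea, \textit{Some rigidity results for II$_1$ factors arising from wreath products of property (T) groups}, arXiv:1804.04558.

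\bibitem[Co76]{Co76} A. Connes, \textit{Classification of injective factors}, Ann. of Math. {\bf 104} (1976), 73--115.

\bibitem[CJ85]{CJ85} A. Connes and V. Jones, \textit{Property T for von Neumann algebras}, Bull. London Math. Soc. {\bf 17} (1985), 57--62.

\bibitem[DD25]{DD25} C. Ding and D. Drimbe, \textit{Relative solidity for biexact groups in measure equivalence}, arXiv:2503.24167.

\bibitem[DHI16]{DHI16} D. Drimbe, D. Hoff, and A. Ioana, \textit{Prime II$_1$ factors arising from irreducible lattices in products of rank one simple Lie groups}, arXiv:1611.02209.

\bibitem[Io11]{Io11} A. Ioana, \textit{Uniqueness of the group measure space decomposition for Popa's $\mathcal{HT}$ factors}, Geom. Funct. Anal. {\bf 22} (2012), 699--732.

\bibitem[IPV10]{IPV10} A. Ioana, S. Popa, and S. Vaes, \textit{A class of superrigid group von Neumann algebras}, Ann. of Math. {\bf 178} (2013), 231--286.

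\bibitem[IM19]{IM19} Y. Isono and A. Marrakchi, \textit{Tensor product decompositions and rigidity of full factors}, arXiv:1905.09974.

\bibitem[MvN43]{MvN43} F. J. Murray and J. von Neumann, \textit{On rings of operators IV}, Ann. of Math. {\bf 44} (1943), 716--808.

\bibitem[Oz03]{Oz03} N. Ozawa, \textit{Solid von Neumann algebras}, Acta Math. {\bf 192} (2004), 111--117.

\bibitem[OP03]{OP03} N. Ozawa and S. Popa, \textit{Some prime factorization results for type II$_1$ factors}, Invent. Math. {\bf 156} (2004), 223--234.

\bibitem[Po01]{Po01} S. Popa, \textit{On a class of type II$_1$ factors with Betti numbers invariants}, Ann. of Math. {\bf 163} (2006), 809--899.

\bibitem[Po03]{Po03} S. Popa, \textit{Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups I}, Invent. Math. {\bf 165} (2006), 369--408.

\bibitem[PV12]{PV12} S. Popa and S. Vaes, \textit{Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of hyperbolic groups}, J. Reine Angew. Math. {\bf 694} (2014), 215--239.

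\end{thebibliography}
\end{document}
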